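\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}

\renewcommand{\Re}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\TT}{\mathbf T}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\oo}{\mathbf o}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On non-separable families whose covering factor tends to two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite family of positive homothets of a convex body $\KK$ in $\Re^d$ is non-separable if no hyperplane missing all its members has members on both sides. Goodman and Goodman conjectured in 1945 that such a family fits into a homothet of $\KK$ whose ratio is the sum of the ratios of the members. Bezdek and L\'angi refuted this and asked by what factor it can fail in dimension $d$. The earlier counterexamples are planar in origin, and their factors are below $1.064$. We construct $d+1$ translates of a $d$-simplex whose factor exceeds $1+\bigl(1-\sqrt{2/(d+1)}\bigr)^2$. Hence the optimal factor depends on the dimension, and no constant smaller than $2$ works in all dimensions. For families with a transitive symmetry group we prove a dimension-free upper bound in terms of a Jung-type ratio. When that ratio is $1$, the bound is sharp up to an error that is exponentially small in the square root of the number of members. We also prove the original conjecture when any two members are interchanged by a symmetry. Whether some absolute constant works for all families remains open.
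\end{abstract}

\section{Introduction}

Throughout, $d\ge2$, the origin of $\Re^d$ is $\oo$, and $\langle\cdot,\cdot\rangle$ is the standard inner product. Convex bodies are compact convex sets with interior points. For a convex body $\KK$ we write $h_\KK(\uu)=\max_{\xx\in\KK}\langle\uu,\xx\rangle$ for its support function and $w_\KK(\uu)=h_\KK(\uu)+h_\KK(-\uu)$ for its width function. Both are defined for all $\uu\in\Re^d$ and are sublinear. The set $\xx+\tau\KK$ with $\tau>0$ is a positive homothet of $\KK$ of ratio $\tau$. We put $[n]=\{1,\ldots,n\}$.

Our subject goes back to a question of Erd\H os on circular disks, which A. W. Goodman and R. E. Goodman \cite{GG} answered in 1945. We use the terminology of Bezdek and L\'angi \cite{BL16}.

\begin{defn}\label{defn:NS}
Let $\K=\{\xx_i+\tau_i\KK\mid i\in[n]\}$, $n\ge2$, be a family of positive homothets of a convex body $\KK$ in $\Re^d$. It is an {\rm NS-family} if no hyperplane disjoint from $\bigcup\K$ has members of $\K$ on both sides. Its {\rm covering factor} $\lambda(\K)$ is the least $\lambda$ for which $\bigcup\K$ lies in a translate of $\lambda\left(\sum_{i=1}^n\tau_i\right)\KK$. We write $\lambda_d$ for the supremum of $\lambda(\K)$ over all convex bodies and all NS-families in $\Re^d$.
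\end{defn}

These notions are affinely invariant. The following theorem was proved for disks in \cite{GG} and in general in \cite{BL16}.

\begin{thm}[Goodman--Goodman, Bezdek--L\'angi]\label{thm:symmetric}
Every NS-family $\K$ of positive homothets of a centrally symmetric convex body satisfies $\lambda(\K)\le1$.
\end{thm}

Goodman and Goodman expected symmetry to be irrelevant.

\begin{conj}[Goodman--Goodman, 1945]\label{conj:GG}
The inequality $\lambda(\K)\le1$ holds for every NS-family $\K$.
\end{conj}

Bezdek and L\'angi \cite{BL16} disproved this with three triangles whose covering factor is $\frac23+\frac2{3\sqrt3}=1.0515\ldots$, the largest possible value for three members in the plane. They showed that $\lambda_d$ is non-decreasing, that it suffices to consider simplices, and that $\lambda_d\le d$. Akopyan, Balitskiy and Grigorev \cite{ABG} improved the last estimate to $\lambda_d\le\frac{d+1}2$; see \cite{BL25} for a recent overview. Lian, Xue and Yuan \cite{LXY} raised the planar lower bound to $1.06318\ldots$ with $303$ triangles, and proposed $1.0633083$ as a candidate for the limit of their construction. To our knowledge, all previous lower bounds for $d\ge3$ were inherited from the plane. In particular, it was not known whether $\lambda_d$ depends on $d$ at all.

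In Section~\ref{sec:lower} we show that it does. We construct NS-families of $d+1$ translates of a $d$-simplex whose covering factors tend to $2$. For $d=2$ the construction returns the value of Bezdek and L\'angi, and for $d=3$ it gives $\frac{3+\sqrt2}4=1.1035\ldots$. The members are arranged in a cycle. A separating hyperplane would have to cut this cycle once in each direction, and we arrange that the two cuts cannot both pass through a gap.

In Section~\ref{sec:upper} we bound $\lambda(\K)$ from above for families of translates of an arbitrary convex body on which a symmetry group acts transitively. The proof uses a variant of Bang's lemma for matrices that are non-negative but need not be symmetric. The result shows that our construction is essentially optimal in a natural class of such families. In Section~\ref{sec:reversible} we prove Conjecture~\ref{conj:GG} for families in which any two members can be interchanged by a symmetry. Thus the one-way orientation of our cycle is essential.

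All of this is motivated by the following question from \cite{BL16}.

\begin{prob}[Bezdek--L\'angi]\label{prob:BL}
Determine $\lambda_d$. In particular, decide whether the sequence $(\lambda_d)$ is bounded.
\end{prob}

We do not settle Problem~\ref{prob:BL}, since our upper bounds apply only to families with symmetries. For arbitrary families, the outcome of this paper is
\[
\lambda_d>1+\left(1-\sqrt{\frac2{d+1}}\right)^2\quad\text{for all }d\ge2,\qquad\text{and hence}\qquad\lim_{d\to\infty}\lambda_d\ge2 .
\]

\section{Lower bounding $\lambda_d$ with ${\rm card}(\K)=d+1$ in $\Re^d$, $d\ge2$}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $d\ge2$, $n=d+1$ and $0<q<1$. There is an NS-family $\K$ of $n$ translates of a $d$-simplex in $\Re^d$ with
\begin{equation}\label{eq:value}
\lambda(\K)=\frac{1+q}{1-q^n}-\frac{2q}{n(1-q)} .
\end{equation}
Consequently, $\lambda_d>1+\bigl(1-\sqrt{2/(d+1)}\bigr)^2$.
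\end{thm}

The proof rests on two lemmas. The first is a criterion for non-separability that is valid for every shape. As in \cite{LXY}, we regard a separation as a two-coloring of the members. The colorings are excluded there by a segment that meets a member, and here by two thickened segments that meet each other.

\begin{lem}\label{lem:cycle}
Let $\KK$ be a non-empty compact convex set, let $q\ge0$, and let $\xx_i$, $i\in\Z_n$, be points. Put $\vv_i=\xx_{i+1}-q\xx_i$, and assume that
\[
\vv_i-\vv_k\in(1+q)(\KK-\KK)\quad\text{for all }i,k\in\Z_n .
\]
Then for every non-empty proper subset $I$ of $\Z_n$, the sets $\conv\bigcup_{i\in I}(\xx_i+\KK)$ and $\conv\bigcup_{i\notin I}(\xx_i+\KK)$ intersect. In particular, no hyperplane strictly separates some of the sets $\xx_i+\KK$ from all the others.
\end{lem}

\begin{proof}
Going around the cycle $\Z_n$, we enter $I$ at least once and leave it at least once. So there are indices $i,k$ with
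\[
i\notin I,\quad i+1\in I,\qquad k\in I,\quad k+1\notin I .
\]
Set
\[
\ba=\frac{\xx_{i+1}+q\xx_k}{1+q},\qquad \bb=\frac{q\xx_i+\xx_{k+1}}{1+q}.
\]
Then $\ba+\KK$ lies in the first of the two convex hulls, and $\bb+\KK$ lies in the second. Moreover, $\ba-\bb=(\vv_i-\vv_k)/(1+q)\in\KK-\KK$. Hence $\ba+\KK$ meets $\bb+\KK$.
\end{proof}

Let $\ee_j$, $j\in\Z_n$, be the standard basis of $\Re^n$, and let $\Delta$ be the convex hull of these vectors. The second lemma is a standard computation (cf. \cite[Lemma 2.1]{LXY} for triangles).

\begin{lem}\label{lem:container}
Let $\tau>0$, and let $\xx_i=(x_{ij})_{j\in\Z_n}$ be finitely many points of $\Re^n$, each with coordinate sum $s$. Then the smallest positive homothet of $-\Delta$ containing all the simplices $\xx_i-\tau\Delta$ has ratio $\sum_j\max_ix_{ij}-s+\tau$.
\end{lem}

\begin{proof}
For $t>0$, the simplex $\yy-t\Delta$ consists of the points $\zz$ with $z_j\le y_j$ for all $j$ and $\sum_jz_j=\sum_jy_j-t$. The largest $j$th coordinate of a point of $\xx_i-\tau\Delta$ is $x_{ij}$. Thus $\yy-t\Delta$ contains all the given simplices if and only if $y_j\ge\max_ix_{ij}$ for all $j$ and $t=\sum_jy_j-s+\tau$.
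\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We describe the construction with an additional parameter $\ell\in[n]$, which will be needed in Section~\ref{sec:upper}. For $i\in\Z_n$ and $\tau>0$ let
\[
\xx_i=\sum_{t=0}^{\ell-1}q^t\,\ee_{i-t},\qquad \T(\ell,\tau)=\{\xx_i-\tau\Delta\mid i\in\Z_n\}.
\]
Every $\xx_i$ has coordinate sum $s=\frac{1-q^\ell}{1-q}$. So $\T(\ell,\tau)$ consists of $n$ distinct translates of a $d$-simplex in the hyperplane $\sum_jz_j=s-\tau$, which we identify with $\Re^d$. Since $\max_ix_{ij}=1$ for each $j$, Lemma~\ref{lem:container} gives
\begin{equation}\label{eq:lambdaT}
\lambda\bigl(\T(\ell,\tau)\bigr)=\frac{n-s+\tau}{n\tau}
\end{equation}
whenever $\T(\ell,\tau)$ is an NS-family. Furthermore,
\begin{equation}\label{eq:recursion}
\vv_i=\xx_{i+1}-q\xx_i=\ee_{i+1}-q^\ell\,\ee_{i+1-\ell}.
\end{equation}

Now take $\ell=n$ and $\tau=\frac{1-q^n}{1+q}$. By \eqref{eq:recursion} we have $\vv_i=(1-q^n)\ee_{i+1}$, and therefore
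\[
\vv_i-\vv_k\in(1-q^n)(\Delta-\Delta)=(1+q)(\tau\Delta-\tau\Delta).
\]
Lemma~\ref{lem:cycle}, applied with $\KK=-\tau\Delta$, shows that $\K=\T(n,\tau)$ is an NS-family. As $s/\tau=\frac{1+q}{1-q}$, formula \eqref{eq:lambdaT} becomes
\[
\lambda(\K)=\frac{1+q}{1-q^n}-\frac{1+q}{n(1-q)}+\frac1n,
\]
which is \eqref{eq:value}.

Finally, choose $q=1-\sqrt{2/n}$. This lies in $(0,1)$ because $n\ge3$. Then $\frac2{n(1-q)}=1-q$, and so
\[
\lambda(\K)>1+q-q(1-q)=1+q^2 .\qedhere
\]
\end{proof}

\begin{rem}
For $d=2$ and $q=\frac{\sqrt3-1}2$, the value \eqref{eq:value} is $\frac23+\frac2{3\sqrt3}$, the sharp three-member constant of \cite{BL16}. For $d=3$ and $q=\sqrt2-1$ it is $\frac{3+\sqrt2}4$, so four tetrahedra already surpass the planar examples of \cite{LXY}. For $d\ge23$, Theorem~\ref{thm:lower} gives $\lambda_d>\frac32$, while $\lambda_2\le\frac32$ by \cite{ABG}. Thus the sequence $(\lambda_d)$ is not constant.
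\end{rem}

\begin{rem}\label{rem:projection}
If some linear image of a convex body $\KK$ is a $k$-simplex, $k\ge2$, then there is an NS-family of $k+1$ translates of $\KK$ with covering factor greater than $1+\bigl(1-\sqrt{2/(k+1)}\bigr)^2$.
\end{rem}

\begin{proof}
Let $\pi(\KK)$ be a $k$-simplex, where $\pi$ is linear. Choose a preimage in $\KK$ of each of its vertices. These points span a $k$-simplex $\TT\subseteq\KK$, and $\pi$ is injective on the affine hull of $\TT$. In that affine hull take the family $\{\yy_i+\TT\}$ given by Theorem~\ref{thm:lower}. For every partition of this family into two non-empty parts, the convex hulls of the parts intersect. The same then holds for $\{\yy_i+\KK\}$, so this is an NS-family. A homothet of $\KK$ covering it is mapped by $\pi$ to a homothet of $\pi(\TT)$, of the same ratio, that covers $\{\pi(\yy_i+\TT)\}$.
\end{proof}

\section{Upper bounding $\lambda(\K)$ for homogeneous families in $\Re^d$, $d\ge2$}\label{sec:upper}

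In this section and the next, $\KK$ is an arbitrary convex body in $\Re^d$, and $\K=\{\xx_i+\KK\mid i\in[n]\}$ is a family of $n\ge2$ distinct translates of $\KK$. We put $X=\{\xx_1,\ldots,\xx_n\}$.

\begin{defn}
A {\rm symmetry} of $\K$ is an affine automorphism of $\Re^d$ that permutes the members of $\K$. We call $\K$ {\rm homogeneous} if its symmetries act transitively on its members.
\end{defn}

The families $\T(\ell,\tau)$ are homogeneous, as the cyclic shift of the coordinates shows.

\begin{defn}
Let $R$, respectively $S$, be the least $t>0$ such that $X$ lies in a translate of $t\KK$, respectively of $-t\KK$. Let $D$ be the least $t>0$ with $X-X\subseteq t(\KK-\KK)$. The {\rm Jung ratio} of $\K$ is $\kappa(\K)=S/D$.
\end{defn}

Equivalently, $D$ is the least $t$ such that every \emph{pair} of points of $X$ lies in a translate of $-t\KK$. Hence $\kappa(\K)\ge1$, with equality when some pair is already as hard to cover by a negative homothet of $\KK$ as the whole of $X$. Comparing support functions, we see that $X+\KK\subseteq\zz+(t+1)\KK$ if and only if $X\subseteq\zz+t\KK$. Therefore
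\begin{equation}\label{eq:lambdaR}
\lambda(\K)=\frac{R+1}n .
\end{equation}

\begin{thm}\label{thm:upper}
Let $\K$ be a homogeneous NS-family of $n$ translates of a convex body in $\Re^d$, and let $\kappa=\kappa(\K)$. Then
\begin{equation}\label{eq:upper}
\lambda(\K)\le1+\left(\sqrt\kappa-\sqrt{\frac{1+\kappa}n}\right)^2<1+\kappa .
\end{equation}
In particular, if $\kappa=1$, then $\lambda(\K)\le1+\bigl(1-\sqrt{2/n}\bigr)^2<2$. Conversely, for every $n\ge3$ there is a homogeneous NS-family $\K$ of $n$ translates of a simplex in $\Re^{n-1}$ with $\kappa(\K)=1$ and
\begin{equation}\label{eq:sharp}
\lambda(\K)\ge1+\bigl(1-\sqrt{2/n}\bigr)^2-2e^{-(n-1)/\sqrt{2n}} .
\end{equation}
\end{thm}

Thus the supremum of $\lambda(\K)$ over the homogeneous NS-families of Jung ratio $1$, in all dimensions, is exactly $2$.

We need three lemmas. The first is the only place where non-separability is used.

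\begin{lem}\label{lem:gap}
Let $\K$ be an NS-family, let $I$ be a non-empty proper subset of $[n]$, and let $w_\KK(\uu)\le1$. If $\langle\uu,\xx_i-\xx_j\rangle\ge t$ for all $i\in I$ and $j\notin I$, then $t\le1$.
\end{lem}

\begin{proof}
For $i\in I$ and $j\notin I$, the minimum of $\langle\uu,\cdot\rangle$ on $\xx_i+\KK$ exceeds its maximum on $\xx_j+\KK$ by at least $t-w_\KK(\uu)\ge t-1$. If $t>1$, a level set of $\langle\uu,\cdot\rangle$ would separate $\K$.
\end{proof}

The second lemma is the usual optimality condition for a smallest enclosing homothet, in a form that respects the symmetries.

\begin{lem}\label{lem:dual}
Let $\K$ be homogeneous. After an affine change of coordinates and a translation of $\KK$, there are vectors $\uu_1,\ldots,\uu_n$ such that, with $a_{ik}=\langle\uu_k,\xx_i\rangle$ and $\uu_I=\sum_{k\in I}\uu_k$, the following hold.
\begin{itemize}
\item[(i)] $w_\KK(\uu_I)\le1$ for every $I\subseteq[n]$.
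\item[(ii)] $\sum_ka_{ik}=0$ and $a_{ii}=R/n$ for every $i$.
\item[(iii)] $a_{g(i)g(k)}=a_{ik}$ for every symmetry $g$, viewed as a permutation of $[n]$.
\item[(iv)] $a_{ik}\ge-S/n$ for all $i,k$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that the centroid of $\KK$ is $\oo$, that $\sum_i\xx_i=\oo$, and that the ellipsoid of inertia of $\KK$ is a ball. A symmetry $g$ permutes the centroids $\xx_i$ of the members, so it fixes $\oo$. Hence it is linear and satisfies $g(\KK)=\KK$, and it follows that $g$ is orthogonal.

Consider the convex set
\[
C=\{(\zz+\yy_1,\ldots,\zz+\yy_n)\mid\zz\in\Re^d,\ \yy_1,\ldots,\yy_n\in R\KK\}\subset(\Re^d)^n .
\]
It contains $\xi=(\xx_1,\ldots,\xx_n)$. If $\xi$ were an interior point, then $(1+\varepsilon)\xi\in C$ for some $\varepsilon>0$, contrary to the minimality of $R$. So some non-zero $(\uu_1,\ldots,\uu_n)$ is an outer normal of $C$ at $\xi$. Since $\zz$ is unrestricted, we have $\sum_k\uu_k=\oo$, and then $\sum_k\langle\uu_k,\xx_k\rangle=R\sum_kh_\KK(\uu_k)$. The last sum is positive because $\oo$ is an interior point of $\KK$. After scaling, we conclude that the closed convex set
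\[
U=\Bigl\{(\uu_1,\ldots,\uu_n)\ \Big|\ \sum_k\uu_k=\oo,\quad\sum_kh_\KK(\uu_k)\le1,\quad\sum_k\langle\uu_k,\xx_k\rangle=R\Bigr\}
\]
is non-empty.

A symmetry $g$ acts on $(\Re^d)^n$ by putting $g(\uu_k)$ in position $g(k)$. This action is orthogonal and preserves $U$, so it fixes the unique point of $U$ of smallest Euclidean norm. We take this point as $(\uu_1,\ldots,\uu_n)$. Then $\uu_{g(k)}=g(\uu_k)$, which gives (iii). By transitivity all the $a_{ii}$ are equal, and (ii) follows from the definition of $U$. Since $-\uu_I=\sum_{k\notin I}\uu_k$, sublinearity gives $w_\KK(\uu_I)\le\sum_kh_\KK(\uu_k)\le1$, which is (i).

By (iii) and transitivity, $c=\min_ia_{ik}$ does not depend on $k$. Choose $\zz$ with $X\subseteq\zz-S\KK$. Then $c\ge\langle\uu_k,\zz\rangle-Sh_\KK(\uu_k)$ for each $k$. Summing over $k$ yields $nc\ge-S$, which is (iv).
\end{proof}

The matrix $(a_{ik})$ is not symmetric in general, so Bang's lemma \cite{Bang} (see \cite[Lemma 3]{Ball} for its matrix form) does not apply to it. The third lemma replaces symmetry by non-negativity. It is an instance of the Knaster--Tarski fixed point theorem \cite{Tarski}.

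\begin{lem}\label{lem:monotone}
Let $(c_{ik})$ be an $n\times n$ matrix with non-negative entries, and let $f_1,\ldots,f_n\in\Re$. Then there is a set $I\subseteq[n]$ such that
\[
f_i+\sum_{k\in I}c_{ik}\ge c_{ii}\quad\text{for }i\in I,\qquad\qquad f_j+\sum_{k\in I}c_{jk}<0\quad\text{for }j\notin I .
\]
\end{lem}

\begin{proof}
For $J\subseteq[n]$ let $\Phi(J)$ be the set of those $i$ for which $f_i+\sum_{k\in J\setminus\{i\}}c_{ik}\ge0$. The map $\Phi$ preserves inclusions. Hence the sequence $\emptyset,\Phi(\emptyset),\Phi(\Phi(\emptyset)),\ldots$ is increasing and reaches a set $I$ with $\Phi(I)=I$. This set has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the vectors of Lemma~\ref{lem:dual} and put $m_{ik}=a_{ik}+S/n$. This matrix is non-negative, its row sums equal $S$, and its diagonal entries equal $m=(R+S)/n$. In particular, $0<m\le S$.

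By the definition of $D$, some difference $\xx_p-\xx_r$ lies on the boundary of $D(\KK-\KK)$. Since $h_{\KK-\KK}=w_\KK$, there is a vector $\vv$ with $w_\KK(\vv)=1$ and $\langle\vv,\xx_p-\xx_r\rangle=D$. Fix $\theta$ with
\[
0<\theta<\frac D{D+S-m}.
\]
Then $\theta<1$ and $(1-\theta)D>\theta(S-m)$. Apply Lemma~\ref{lem:monotone} with
\[
c_{ik}=\theta m_{ik},\qquad f_i=(1-\theta)\langle\vv,\xx_i-\xx_p\rangle ,
\]
and let $I$ be the resulting set. Since $f_p=0$ and the $c_{pk}$ are non-negative, we have $p\in I$. On the other hand,
\[
f_r+\sum_{k\in I}c_{rk}\le-(1-\theta)D+\theta S<\theta m=c_{rr},
\]
so $r\notin I$. Thus $I$ is a non-empty proper subset of $[n]$.

Let $\uu=(1-\theta)\vv+\theta\uu_I$. By Lemma~\ref{lem:dual}(i) we have $w_\KK(\uu)\le1$. For $i\in I$ and $j\notin I$,
\[
\langle\uu,\xx_i-\xx_j\rangle=\Bigl(f_i+\sum_{k\in I}c_{ik}\Bigr)-\Bigl(f_j+\sum_{k\in I}c_{jk}\Bigr)\ge\theta m .
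\]
Lemma~\ref{lem:gap} gives $\theta m\le1$. Letting $\theta$ tend to its upper limit, we obtain $mD\le D+S-m$, that is,
\[
m\le\frac{D+S}{D+1}.
\]
Now use \eqref{eq:lambdaR}, the identity $S=\kappa D$, and the inequality of the arithmetic and geometric means:
\begin{align*}
\lambda(\K)=m-\frac{S-1}n
&\le(1+\kappa)+\frac{1+\kappa}n-\left(\frac{1+\kappa}{D+1}+\frac{\kappa(D+1)}n\right)\\
&\le(1+\kappa)+\frac{1+\kappa}n-2\sqrt{\frac{\kappa(1+\kappa)}n}.
\end{align*}
This is the first inequality of \eqref{eq:upper}. The second holds because $0<(1+\kappa)/n\le\kappa$.

It remains to prove \eqref{eq:sharp}. We use the family $\K=\T(\ell,\tau)$ of Section~\ref{sec:lower} with
\[
q=1-\sqrt{2/n},\qquad\ell=\lfloor n/2\rfloor,\qquad\tau=\frac{1+q^\ell}{1+q}.
\]
By \eqref{eq:recursion},
\[
\vv_i-\vv_k=(\ee_{i+1}-\ee_{k+1})+q^\ell(\ee_{k+1-\ell}-\ee_{i+1-\ell})\in(1+q^\ell)(\Delta-\Delta),
\]
so $\K$ is an NS-family by Lemma~\ref{lem:cycle}.

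Here the members are translates of $-\tau\Delta$, and all the points $\xx_i$ lie in $s\Delta$. Hence $S\le s/\tau$. The vectors $\xx_0$ and $\xx_\ell$ have disjoint supports, because $2\ell\le n$. The sum of the coordinates in the support of $\xx_\ell$ is a linear functional that equals $s$ on $\xx_\ell-\xx_0$ and is at most $\tau$ on $\tau(\Delta-\Delta)$. Hence $D\ge s/\tau$, and so $\kappa(\K)=1$.

Finally, put $A=(1+q)\bigl(1-\frac1{n(1-q)}\bigr)$. Then $0<A<2$, and $A+\frac1n=1+q^2$ by our choice of $q$. Since $s\le\frac1{1-q}$, formula \eqref{eq:lambdaT} gives
\[
\lambda(\K)\ge\frac A{1+q^\ell}+\frac1n\ge1+q^2-2q^\ell .
\]
As $q^\ell\le\exp\bigl(-\sqrt{2/n}\cdot\frac{n-1}2\bigr)=e^{-(n-1)/\sqrt{2n}}$, this proves \eqref{eq:sharp}.
\end{proof}

In view of Theorems~\ref{thm:lower} and \ref{thm:upper}, we propose the following sharper form of Problem~\ref{prob:BL}.

\begin{prob}\label{prob:two}
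Is $\lambda_d\le2$ for every $d$?
\end{prob}

By Theorem~\ref{thm:lower}, a positive answer would give $\lim_{d\to\infty}\lambda_d=2$. For families of translates, it would follow from a positive answer to the next question.

\begin{prob}\label{prob:box}
Let $\xx_1,\ldots,\xx_n\in\Re^N$, $n\ge2$, and let $B=\sum_{j=1}^N(\max_ix_{ij}-\min_ix_{ij})$. Can the points always be divided into two non-empty classes whose convex hulls have $\ell_1$-distance at least $B/(n-1)$?
\end{prob}

Indeed, the reduction to simplices in \cite[Section 2]{BL16} takes translates to translates. If $\{\xx_i-\Delta\}$ is an NS-family, then the convex hulls of any two complementary classes of the $\xx_i$ have $\ell_1$-distance at most $2$. A positive answer to Problem~\ref{prob:box} would give $B\le2(n-1)$, and Lemma~\ref{lem:container} would then bound the covering factor by $(B+1)/n<2$.

\section{A proof of Conjecture~\ref{conj:GG} for reversible families in $\Re^d$, $d\ge2$}\label{sec:reversible}

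The families of Theorem~\ref{thm:lower} run around their cycle in one direction. We show that this is unavoidable, whatever the convex body and the Jung ratio.

\begin{defn}
A family $\K$ of translates of a convex body is {\rm reversible} if any two of its members are interchanged by some symmetry of $\K$.
\end{defn}

Reversible families are homogeneous. For example, a cyclically ordered family is reversible if all rotations and reflections of the cycle are induced by symmetries.

\begin{thm}\label{thm:reversible}
Every reversible NS-family $\K$ of translates of a convex body in $\Re^d$ satisfies $\lambda(\K)\le1$.
\end{thm}

The proof uses Bang's device \cite{Bang} of maximizing a quadratic form. Polyanskii \cite{Pol} earlier applied this device to non-separable families of spherical caps.

\begin{proof}
Take the vectors of Lemma~\ref{lem:dual}. By (iii) and reversibility, the matrix $(a_{ik})$ is symmetric. Put $t=R/(n-1)$ and
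\[
b_{ik}=a_{ik}-t\delta_{ik}+\frac tn ,
\]
where $\delta_{ik}$ is the Kronecker symbol. By (ii), the symmetric matrix $(b_{ik})$ has zero diagonal and zero row sums. Hence $Q(J)=\sum_{i,k\in J}b_{ik}$ vanishes on $\emptyset$, on $[n]$, and on all singletons. So the maximum of $Q$ over all subsets of $[n]$ is attained at some non-empty proper subset $I$. For $i\in I$ and $j\notin I$ we have
\[
2\sum_{k\in I}b_{ik}=Q(I)-Q(I\setminus\{i\})\ge0,\qquad
2\sum_{k\in I}b_{jk}=Q(I\cup\{j\})-Q(I)\le0 .
\]
Therefore
\[
\langle\uu_I,\xx_i-\xx_j\rangle=t+\sum_{k\in I}b_{ik}-\sum_{k\in I}b_{jk}\ge t .
\]
Lemma~\ref{lem:dual}(i) and Lemma~\ref{lem:gap} give $t\le1$, that is, $R\le n-1$. The assertion now follows from \eqref{eq:lambdaR}.
\end{proof}

\begin{rem}
The bound in Theorem~\ref{thm:reversible} is attained in every dimension. With $n=d+1$, the family $\{\ee_i-\Delta\mid i\in\Z_n\}$ is reversible. It is an NS-family by Lemma~\ref{lem:cycle} with $q=0$, and its covering factor is $1$ by Lemma~\ref{lem:container}.
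\end{rem}

\end{document}
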